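# Embeddability of pairwise intersecting curves and graphs: sharp bounds for every closed surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortner proved that an arrangement of pseudocircles embeds in the sphere if every four of its curves do. Colin de Verdière, Medina, Roldán-Pensado and Salazar extended this to the orientable surface of genus $g$, with the sharp bound $4g+4$. We determine the sharp bound for every closed surface and for arbitrary pairwise intersecting connected graphs. It is $4g+4$ in the orientable case, $2k+2$ for the surface with $k\ge2$ crosscaps, and, exceptionally, $5$ for the projective plane. Arrangements of pseudocircles attain all these values. For every orientable surface we also describe all arrangements of pseudocircles that attain the bound. For the sphere there are exactly four.

## 1. Introduction

### Definitions

Let $S_g$ be the closed orientable surface of genus $g\ge0$, and $N_k$ the sphere with $k\ge1$ crosscaps.

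A *ribbon graph* is a finite graph $G$ embedded in some surface, orientable or not, and considered together with its regular neighbourhood $R(G)$. It *embeds* in a surface $\Sigma$ if $R(G)$ does. In the orientable case this is the notion of embeddability used in [1, 5].

A *family* is a finite list $G_1,\dots,G_n$ of nonempty connected subgraphs of a ribbon graph. It embeds in $\Sigma$ if its union does. A family is:

- *intersecting* if every two members have a common vertex;
- *rooted* if some member, the root, meets all the others;
- a *minimal obstruction* for $\Sigma$ if it does not embed in $\Sigma$, but every proper subfamily does.

An *arrangement of pseudocircles* is a family of simple closed curves, no three through a point, any two of which meet in exactly two points and cross there. Isomorphisms of arrangements are homeomorphisms of regular neighbourhoods taking curves to curves. They ignore labels and orientations.

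### Previous results

Ortner [5] proved that an arrangement of pseudocircles on an orientable surface embeds in $S_0$ if and only if all its subarrangements of size at most four do. The strongest extensions I know are due to Colin de Verdière, Medina, Roldán-Pensado and Salazar [1]. They consider only orientable surfaces and prove two sharp bounds.

- An arrangement of pseudocircles embeds in $S_g$ if all its subarrangements of size at most $4g+4$ do. The proof uses Ortner's theorem as its base case.
- A rooted family embeds in $S_g$ if all its subfamilies of size at most $4g+5$ containing the root do.

### New results

Let $h(\Sigma)$ be the least integer such that every intersecting family embeds in $\Sigma$ whenever all its subfamilies of size at most $h(\Sigma)$ do.

**Theorem 1.** *We have*
$$h(S_g)=4g+4\quad(g\ge0),\qquad h(N_1)=5,\qquad h(N_k)=2k+2\quad(k\ge2).$$
*For every closed surface $\Sigma$, some arrangement of exactly $h(\Sigma)$ pseudocircles is a minimal obstruction for $\Sigma$.*

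The non-orientable cases are new even for pseudocircles. In the orientable case, the theorem lowers the bound for intersecting families from $4g+5$ to the optimal $4g+4$. In particular, Ortner's bound of four holds for pairwise intersecting curves with any finite number of crossings, tangencies, multiple points or self-intersections. Ortner showed that no bound exists if the number of intersections of two curves is unrestricted. By Theorem 1, disjoint pairs are the only cause of this failure.

The method also gives the non-orientable counterpart of the second result of [1].

**Theorem 2.** *A rooted family embeds in $N_k$ if and only if all its subfamilies of size at most $2k+3$ containing the root do. This is sharp for every $k\ge1$.*

Our last theorem describes all extremal arrangements for the bound $4g+4$. It requires two constructions.

**Finger arrangements.** Let $m\ge2$. Let $\Gamma^\circ$ consist of simple closed curves $a_1,b_1,\dots,a_m,b_m$ on the sphere, without triple points. Assume that $a_i\cap b_i=\emptyset$ for each $i$, and that every other pair meets in exactly two crossings.

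Attach $m$ disjoint bands to $R(\Gamma^\circ)$. The two ends of band $i$ must lie on the same boundary circle, one alongside an edge of $a_i$ and the other alongside an edge of $b_i$. Push a thin finger of $a_i$ along band $i$ and just across $b_i$. The result is an arrangement of $2m$ pseudocircles, which we call a *finger arrangement*.

Its *matrix* $M$ is the symmetric $m\times m$ matrix over $\mathbb F_2$ defined as follows. We have $M_{ii}=1$ exactly when band $i$ is twisted. For $i\ne j$, we have $M_{ij}=1$ exactly when bands $i$ and $j$ are attached to the same circle and their ends alternate.

**Four arrangements on the torus.** There are two arrangements of three pseudocircles on the sphere [2, 5]. The *Krupp* arrangement consists of three great circles and has eight triangular faces. The *NonKrupp* arrangement is formed by a ring of three slightly overlapping caps centred on the equator. It has two triangles, three quadrilaterals and three digons.

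In one of these, choose a face incident with all three curves, and choose one edge of each curve on this face. Attach a tripod (a disc with three bands) to the regular neighbourhood, alongside the chosen edges and on the side of this face. There are two orientable ways to do so; take the non-planar one. Add as a fourth curve the boundary of the tripod, pushed just across the three chosen edges. Up to symmetry there are three choices:

- $O_1$ comes from a Krupp triangle;
- $O_2$ comes from a NonKrupp quadrilateral;
- $O_3$ comes from a NonKrupp triangle.

To *thicken* a simple ribbon graph, surround the half-edges at each vertex $v$ by a thin disc $D_v$, so that $\partial D_u$ and $\partial D_v$ cross twice near the midpoint of each edge $uv$. The thickening is the family of curves $\partial D_v$. Take a planar $K_4$ and reverse the cyclic order at two vertices. Let $O_4$ be its thickening. Reversing the order at only one vertex gives $O_3$.

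**Theorem 3.** *The arrangements of $4g+4$ pseudocircles that are minimal obstructions for $S_g$ are exactly:*

1. *for $g=0$, the four pairwise non-isomorphic arrangements $O_1,\dots,O_4$;*
2. *for $g\ge1$, the finger arrangements with $2g+2$ untwisted bands and nonsingular matrix.*

This sharpens Ortner's criterion for the arrangements he calls strict.

**Corollary 4.** *An arrangement of separating pseudocircles on a closed orientable surface embeds in the sphere if and only if it contains none of $O_1,\dots,O_4$.*

The proofs do not use the embeddability theorems of [1] or [5].

## 2. Cycles and intersection numbers

Let $G$ be a connected ribbon graph. Capping the boundary circles of $R(G)$ with discs gives a closed surface $\Sigma(G)$. Put $\varepsilon(G)=2-\chi(\Sigma(G))$, and call $G$ orientable if $\Sigma(G)$ is. We use the same notation for families with connected union.

We need the following standard facts. The cycle space $Z=H_1(G;\mathbb F_2)$ maps onto $H_1(\Sigma(G);\mathbb F_2)$. Hence the mod 2 intersection number is a symmetric bilinear form $B$ on $Z$ with
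$$\operatorname{rank}B=\varepsilon(G).$$
The function $w(x)=B(x,x)$ is linear, and it vanishes identically exactly when $G$ is orientable. If $G$ is orientable, the signed intersection number is an alternating form of rank $\varepsilon(G)$ on $H_1(G;\mathbb Q)$.

Intersection numbers can be computed inside $R(G)$. So they do not depend on the ambient surface, and they restrict to those of subgraphs.

**Lemma 5.** *A connected ribbon graph $G$ embeds in $S_g$ if and only if it is orientable and $\varepsilon(G)\le2g$. It embeds in $N_k$ if and only if it is non-orientable with $\varepsilon(G)\le k$, or orientable with $\varepsilon(G)\le k-1$.*

*Proof.* For sufficiency, add handles or crosscaps inside a face of $\Sigma(G)$.

Conversely, $Z$ has a subspace of dimension $\varepsilon(G)$ on which $B$ is nondegenerate. An embedding in $\Sigma$ maps this subspace injectively into $H_1(\Sigma;\mathbb F_2)$. If $G$ is orientable and $\Sigma=N_k$, the image lies in the hyperplane $w=0$. Finally, subsurfaces of $S_g$ are orientable. ∎

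Define the Gram determinant
$$\Delta_m(x_1,\dots,x_m)=\det\big(B(x_i,x_j)\big)_{i,j=1}^m\in\mathbb F_2 .$$
Part (a) of the next lemma is a form of the known relation between symmetric determinants and Pfaffians in characteristic two (compare [3]).

**Lemma 6.**

(a) *$\Delta_m$ is an alternating multilinear form on $Z$.*

(b) *If $\Delta_m\ne0$, then $\varepsilon(G)\ge m$. The converse holds if $G$ is non-orientable or $m$ is even.*

*Proof.* (a) In the expansion of the determinant, the terms of $\sigma$ and $\sigma^{-1}$ cancel unless $\sigma^2=1$. Since $\lambda^2=\lambda$ in $\mathbb F_2$,
$$\Delta_m(x_1,\dots,x_m)=\sum_{\sigma^2=1}\ \prod_{i=\sigma(i)}w(x_i)\prod_{i<\sigma(i)}B(x_i,x_{\sigma(i)}).$$
Each summand is linear in each $x_i$. The determinant vanishes when two arguments coincide.

(b) The first assertion follows from $\operatorname{rank}B=\varepsilon(G)$. For the converse, the homology of a non-orientable closed surface has an orthonormal basis, given by the cores of the crosscaps. That of an orientable surface has a symplectic basis. Lift $m$ orthonormal vectors, or $m/2$ symplectic pairs, to $Z$. ∎

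Now let $G$ be the union of a family $G_1,\dots,G_n$. Let $Z$ be its cycle space over an arbitrary field. For $I\subseteq[n]=\{1,\dots,n\}$, let $Z_I\subseteq Z$ be the cycle space of $\bigcup_{i\in I}G_i$. Put
$$L=\sum_{i,j}Z_{\{i,j\}}.$$

Choose a vertex $o_i$ in each $G_i$. Whenever $G_i$ meets $G_j$, choose a walk $c_{ij}$ from $o_i$ to $o_j$ in $G_i\cup G_j$. Regard these walks as 1-chains, chosen so that $c_{ji}=-c_{ij}$ and $c_{ii}=0$. For an intersecting family, define the *triangles*
$$t_{ijk}=c_{ij}+c_{jk}+c_{ki}\in Z_{\{i,j,k\}}.$$
A triangle with a repeated index is zero, and for every $r$,
$$t_{ijk}=t_{rij}+t_{rjk}+t_{rki}.\tag{1}$$

Part (a) of the next lemma is essentially the decomposition of cycles used in [1].

**Lemma 7.**

(a) *If $G_r$ meets every member, then $Z=\sum_{i,j}Z_{\{r,i,j\}}$.*

(b) *Let the family be intersecting, and let $r\in[n]$. A closed walk running successively in $G_{i_1},\dots,G_{i_s}$ is congruent modulo $L$ to $\sum_j t_{r\,i_j\,i_{j+1}}$, where $i_{s+1}=i_1$. In particular, $L$ and the triangles $t_{rij}$ span $Z$.*

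*Proof.* Closed walks span $Z$. Let $z$ be a closed walk running successively in $G_{i_1},\dots,G_{i_s}$. Into its $j$-th piece, insert a detour within $G_{i_j}$ to $o_{i_j}$ and back. This does not change the chain. Thus $z=\sum_jp_j$, where $p_j$ is a walk from $o_{i_j}$ to $o_{i_{j+1}}$ in $G_{i_j}\cup G_{i_{j+1}}$.

For (a), write $z=\sum_j(c_{r\,i_j}+p_j-c_{r\,i_{j+1}})$. For (b), note also that $p_j-c_{i_j\,i_{j+1}}\in L$. ∎

Expanding multilinearly with Lemma 7(a) gives the following counting principle.

**Lemma 8.** *Let $\omega$ be an $m$-linear form on $Z$, and let $I$ contain the index of a member meeting all the others. Suppose that $\omega(x_1,\dots,x_m)\ne0$, where $x_1,\dots,x_j\in Z_I$ and $0\le j\le m$. Then $\omega$ is nonzero on some $Z_J$ with $J\supseteq I$ and $|J|\le|I|+2(m-j)$.* ∎

## 3. The upper bounds

By Lemma 8, a nonzero $m$-linear form is already nonzero on some subfamily of size at most $2m+1$. The key step is that, for alternating forms on intersecting families, one member can be saved except in one rigid situation.

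**Lemma 9.** *Consider an intersecting family with $n=2m+1$ members, where $m\ge2$. Work over $\mathbb Q$ or $\mathbb F_2$. Let $\omega\ne0$ be an alternating $m$-linear form on $Z$ that vanishes on $Z_I$ for every proper subset $I\subset[n]$. Fix $r\in[n]$ and write $[ab]=t_{rab}$.*

*Then the field is $\mathbb F_2$, and $\omega([a_1b_1],\dots,[a_mb_m])=1$ if and only if the pairs $a_ib_i$ form a perfect matching of $[n]\setminus\{r\}$.*

*Proof.* The form $\omega$ vanishes whenever one argument lies in some $Z_{\{i,j\}}$. Otherwise Lemma 8 would make it nonzero on a subfamily of size at most $2+2(m-1)<n$. By Lemma 7(b), the function
$$f(a_1,b_1,\dots,a_m,b_m)=\omega([a_1b_1],\dots,[a_mb_m])$$
is therefore not identically zero. By hypothesis, it vanishes unless its arguments list every element of $[n]\setminus\{r\}$ exactly once. It changes sign when the entries of one pair are exchanged, and also when two pairs are exchanged.

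Let $(a,b,c,d,a_3,b_3,\dots,a_m,b_m)$ be any ordering of $[n]\setminus\{r\}$. Then
$$\omega(t_{abc},\,t_{abd},\,t_{a\,a_3b_3},\dots,t_{a\,a_mb_m})=0,$$
because all the arguments lie in $Z_{[n]\setminus\{r\}}$. Expand each triangle by (1). A nonzero term must use every index. So it takes $[a_ib_i]$ from the $i$-th argument for $i\ge3$. From the first two arguments it takes either $[bc],[da]$ or $[ca],[bd]$. Omitting the unchanged later arguments, we obtain
$$f(b,c,d,a)=-f(c,a,b,d)=-f(a,c,d,b).$$

Thus $f$ changes sign under the transposition $(1\,4)$ of positions, as well as under $(1\,2)$ and $(3\,4)$. These three transpositions generate all permutations of the first four positions. So the even permutation $(1\,3)(2\,4)$ preserves $f$. But this permutation exchanges two pairs, so it also changes the sign of $f$. Hence $2f=0$, and the field is $\mathbb F_2$.

Over $\mathbb F_2$, the function $f$ is invariant under permutations of the first four positions and under permutations of the pairs. Together these generate all permutations of the $2m$ positions. So $f$ equals $1$ on every ordering of $[n]\setminus\{r\}$. ∎

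**Proposition 10.** *Let $\mathcal F$ be an intersecting family with $\varepsilon(\mathcal F)\ge m\ge2$. If $\mathcal F$ is orientable, assume that $m$ is even. Then one of the following holds.*

(i) *Some subfamily of size at most $2m$ has $\varepsilon\ge m$.*

(ii) *$m=2$, and some subfamily of size five is non-orientable and has $\varepsilon\ge6$.*

*Proof.* By Lemma 6, $\Delta_m\ne0$. Pass to a minimal subfamily on whose cycle space $\Delta_m\ne0$. It has $\varepsilon\ge m$, and by Lemma 8 it has at most $2m+1$ members. We may assume that it has exactly $2m+1$. Then Lemma 9 applies to $\omega=\Delta_m$.

Consider the $m(2m-1)$ cycles $[e]$, where $e$ ranges over the pairs in $[n]\setminus\{r\}$. We claim that their Gram matrix is nonsingular. Suppose that $x=\sum_e\lambda_e[e]$ is orthogonal to all of them, and hence to itself. Extend a given pair $e$ to a perfect matching $e,e_2,\dots,e_m$. The Gram matrix of $x,[e_2],\dots,[e_m]$ has a zero row, so Lemma 9 gives
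$$0=\Delta_m(x,[e_2],\dots,[e_m])=\lambda_e .$$
This proves the claim.

Suppose that $m\ge3$. Choose $v\ne r$ and delete the $2m-1$ rows and columns indexed by the pairs containing $v$. The remaining matrix has rank at least
$$m(2m-1)-2(2m-1)=(m-2)(2m-1)\ge m.$$
So the subfamily obtained by deleting $G_v$ satisfies (i).

If $m=2$, the claim shows that our five members have $\varepsilon\ge6$. If their union is non-orientable, (ii) holds. Otherwise, the signed intersection number is a nonzero alternating bilinear form over $\mathbb Q$. By Lemma 9 it is nonzero on a proper subfamily, which satisfies (i). ∎

**Proof of the upper bounds in Theorem 1.** Let $\mathcal F$ be an intersecting family that does not embed in $\Sigma$. We use Lemma 5 throughout.

Let $\Sigma=S_g$. If $\mathcal F$ is non-orientable, then $w\ne0$, so Lemma 8 gives a non-orientable subfamily of size at most three. Otherwise $\varepsilon(\mathcal F)\ge2g+2$. Proposition 10 with $m=2g+2$ then gives a non-embeddable subfamily of size at most $4g+4$.

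Let $\Sigma=N_k$. If $\mathcal F$ is non-orientable, put $m=k+1$. If it is orientable, let $m$ be the even element of $\{k,k+1\}$. In both cases $\varepsilon(\mathcal F)\ge m$, and no subfamily with $\varepsilon\ge m$ embeds in $N_k$. Proposition 10 gives such a subfamily of size at most $2m\le2k+2$, unless (ii) occurs. In that case $\mathcal F$ is non-orientable, $k=1$, and five members suffice. ∎

**Proof of Theorem 2.** For a non-embeddable rooted family, choose $m$ as in the preceding paragraph. Lemmas 6 and 8 give a subfamily containing the root, of size at most $2m+1\le2k+3$, with $\varepsilon\ge m$. It does not embed in $N_k$.

For sharpness, take one vertex with $k+1$ twisted loops, no two with alternating ends. Subdivide each loop into four edges. The edges at the original vertex together form the root, and each of the other $2k+2$ edges is a member. The union has $\varepsilon=k+1$. Deleting the root leaves disjoint paths. Deleting any other member leaves a non-orientable graph with $\varepsilon=k$. ∎

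## 4. The lower bounds

We use a simple consequence of Section 2. Suppose that an arrangement is drawn in $R(K)$, for a connected ribbon graph $K$, and that its cycles span $H_1(R(K);\mathbb F_2)$. Then it has the same $\varepsilon$ and the same orientability as $K$.

The rank computation in the next lemma is a version of the classical overlap-matrix formula for the genus; see [4].

**Lemma 11.** *Let $\Gamma$ be a finger arrangement with matrix $M$. Then $\varepsilon(\Gamma)=\operatorname{rank}M$, and $\Gamma$ is orientable exactly when no band is twisted.*

*After deleting $a_i$ or $b_i$, the arrangement embeds in the surface formed by $R(\Gamma^\circ)$ and the other $m-1$ bands. The intersection form of that surface has the rank of $M$ with row and column $i$ deleted.*

*Proof.* Let $R$ be the union of $R(\Gamma^\circ)$ and the bands. Close up the core of band $i$ along the boundary circle to which it is attached, obtaining a cycle $x_i$. The $x_i$ and the cycles of $\Gamma^\circ$ span $H_1(R;\mathbb F_2)$.

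The cycles of $\Gamma^\circ$ are mutually orthogonal, since $R(\Gamma^\circ)$ is planar. They are also disjoint from the $x_i$. The Gram matrix of the $x_i$ is $M$. So the intersection form of $R$ has the rank of $M$, and the same argument applies when a band is omitted.

Every cycle of $\Gamma^\circ$ is homotopic to a closed walk in $\Gamma$, and a side of the $i$-th finger joins $a_i$ to $b_i$ through band $i$. Hence the cycles of $\Gamma$ span $H_1(R;\mathbb F_2)$.

Finally, if $a_i$ is deleted, band $i$ is unused. If $b_i$ is deleted, the $i$-th finger can be retracted without moving any other curve. ∎

### The surface $N_k$

Let $m=k+1$. Take $m$ great circles in general position, and let $a_i,b_i$ bound a thin strip around the $i$-th one. The $i$-th strip contains a face that lies in no other strip and is incident with both $a_i$ and $b_i$. Attach band $i$ in this face, with a twist.

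The chosen faces are distinct, so $M$ is the identity matrix. By Lemmas 5 and 11, the resulting arrangement of $2k+2$ pseudocircles is a minimal obstruction for $N_k$.

### The surface $S_g$

Sharpness in this case is due to [1]; we include an example for completeness. Let $m=2g+2$. Take circles of equal radius slightly less than $1$, centred at the vertices of a regular $2m$-gon inscribed in the unit circle. Only opposite circles are disjoint. Join the outermost points of each opposite pair by an untwisted band attached in the outer face.

Any two bands alternate, so $M$ has zeros on the diagonal and ones elsewhere. Since $m$ is even, $M^2=I$. By Lemmas 5 and 11, this gives a minimal obstruction for $S_g$ of size $4g+4$.

### The projective plane

Take an annulus with core $C$, and vertices $1,2,3,4$ in this order on $C$. Form a ribbon graph $K$ by adding to $C$ the six edges of a $K_4$ on these vertices, as follows.

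- The edges $13$ and $24$ are untwisted bands attached to the inner boundary.
- The edges $12,23,34,14$ are twisted bands attached to the outer boundary. Their ends occur in the cyclic order
$$\underbrace{12,\ 14}_{\text{at }1},\quad \underbrace{23,\ 12}_{\text{at }2},\quad \underbrace{34,\ 23}_{\text{at }3},\quad \underbrace{14,\ 34}_{\text{at }4}.$$

Let $\gamma_0=C$, and let $\gamma_1,\dots,\gamma_4$ be the thickening of this $K_4$. Each $\gamma_i=\partial D_i$ crosses $C$ twice near vertex $i$. So the five curves form an arrangement of pseudocircles $\Gamma$. Its cycles span $H_1(R(K);\mathbb F_2)$, because a passage through $D_i$ can be rerouted along $\gamma_i$.

For an edge $e$ of $K_4$, let $x_e$ be the cycle formed by $e$ and an arc of $C$. The cycle $C$ separates $R(K)$, so it is orthogonal to every cycle. We have $w(x_e)=1$ exactly for the four twisted edges.

For $e\ne f$, we have $B(x_e,x_f)=1$ exactly when the ends of $e$ and $f$ alternate on the same boundary circle. The alternating pairs are $\{13,24\}$ and the four pairs of twisted edges with a common vertex. Consequently the bilinear form $A(x,y)=B(x,y)+w(x)w(y)$ satisfies $A(C,\cdot)=0$ and
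$$A(x_e,x_f)=1\iff e\text{ and }f\text{ have no common vertex}.\tag{2}$$

The Gram matrix of $x_{13},x_{24}$ under $B$ has rank two. Thus $\Gamma$ does not embed in $N_1$.

On the other hand, if $A$ vanishes on the cycle space of a connected subgraph, then $B$ has rank at most one there. Such a subgraph embeds in $N_1$. We apply this after each possible deletion.

- **Delete $\gamma_i$ with $i\ge1$.** The other curves lie in a neighbourhood of the union of $C$, the 3-cycle $K_4-i$, and three pendant half-edges. The cycle space of this union is spanned by $C$ and three cycles $x_e$ whose edges pairwise meet. By (2), $A$ vanishes on it.
- **Delete $\gamma_0$.** The other curves lie in $R(K_4)$. The cycle space of $K_4$ is spanned by its 3-cycles, and each of these equals the sum of its three $x_e$ modulo $C$. A single 3-cycle contains no two disjoint edges. Two distinct 3-cycles $abc$ and $abd$ give exactly two disjoint pairs, namely $(ac,bd)$ and $(bc,ad)$. So $A$ vanishes here too.

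Hence $\Gamma$ is a minimal obstruction for $N_1$ of size five. This completes the proof of Theorem 1. ∎

## 5. The largest minimal obstructions for $S_g$

We begin with an observation. Let $\gamma_a,\gamma_b$ be separating curves of an arrangement on a closed surface. They cut the surface into four *quadrants*, each the intersection of a closed side of $\gamma_a$ with a closed side of $\gamma_b$. Each quadrant is bounded by one arc of each curve. These four boundaries span $Z_{\{a,b\}}$. Therefore:

$$\text{if all curves are separating, then every element of }L\text{ is null-homologous mod }2.\tag{3}$$

### 5.1. The listed arrangements are minimal obstructions

For finger arrangements with $2g+2$ untwisted bands and nonsingular matrix, this follows from Lemmas 5 and 11. Indeed, a proper subarrangement is orientable with $\varepsilon\le2g+1$, hence with $\varepsilon\le2g$.

Each $O_i$ is orientable and non-planar by construction. In $O_1,O_2,O_3$, the original triple is spherical. Every other triple arises from two curves on the sphere by adding one untwisted band within a face, so it is spherical too. Every triple in $O_4$ lies in an annulus.

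### 5.2. A common reduction

Conversely, put $m=2g+2$ and $n=2m$. Let $\Gamma=\{\gamma_1,\dots,\gamma_n\}$ be an arrangement of pseudocircles that is a minimal obstruction for $S_g$.

All its triples are orientable, so $\Gamma$ is orientable by Lemma 7(a). Put $\Sigma=\Sigma(\Gamma)$ and $H=H_1(\Sigma;\mathbb F_2)$. Then $H$ is a symplectic space with $\dim H\ge m$. Every proper subarrangement has $\varepsilon\le m-2$, so $\Delta_m$ vanishes on its cycle space.

Suppose that some $\gamma_i$ is nonzero in $H$. Extending it to a symplectic basis gives $\Delta_m(\gamma_i,y_2,\dots,y_m)\ne0$ for suitable $y_j$. By Lemma 8, $\Delta_m$ is then nonzero on at most $1+2(m-1)<n$ curves, a contradiction.

So every curve is null-homologous, and hence separating. By (3) and Lemma 7(b), **the triangles containing any fixed index span $H$**. From now on we identify cycles with their classes in $H$.

### 5.3. The case $g=0$

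Here $n=4$, and any three of the four triangles span $H$. Since $\dim H$ is positive and even, $\Sigma$ is the torus. Moreover, at most one triangle is zero.

Each $\gamma_i$ bounds a unique closed disc $D_i$. Any other curve $\gamma_j$ meets $D_i$ in a single chord, so $D_i\cap D_j$ and $D_i\cup D_j$ are discs.

Suppose that $D_i,D_j,D_k$ have a common point. Then $(D_i\cup D_j)\cap D_k$ is connected. By Mayer–Vietoris, the connected subsurface $D_i\cup D_j\cup D_k$ has trivial first homology. It is therefore a disc, and $t_{ijk}=0$. As at most one triangle is zero, we may label the curves so that the three lenses $D_4\cap D_i$, $i=1,2,3$, are pairwise disjoint.

*Case 1: $D_1\cap D_2\cap D_3\ne\emptyset$.* Then $U=D_1\cup D_2\cup D_3$ is a disc. The first three curves form a spherical arrangement with a face bounded by $\partial U$.

For $i\le3$, the lens $D_4\cap D_i$ misses the other two discs. So $\gamma_i\cap D_4$ lies within a single edge of that face, and no third curve enters the lens. The closure of $D_4\setminus U$ is a tripod attached along these three arcs. The attachment is orientable, and it is non-planar because $\Gamma$ is not spherical. Thus $\Gamma$ is one of $O_1,O_2,O_3$.

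*Case 2: no three discs have a common point.* Each $D_i$ then contains three disjoint lenses, each cut off by a chord. So $\Gamma$ is the thickening of an orientable, non-planar ribbon graph $K_4$. Its cyclic orders differ from those of a fixed planar $K_4$ at one, two or three vertices. Reversing three is the mirror image of reversing one. Thus $\Gamma$ is $O_3$ or $O_4$.

It remains to distinguish the four arrangements. Only $O_1$ contains a Krupp triple. Among the others, only $O_2$ has three discs $D_i$ with a common point. The arrangements $O_3$ and $O_4$ determine the maps of $K_4$ that they thicken, and only the first of these maps has a triangular face. This proves part 1 of Theorem 3.

### 5.4. The case $g\ge1$

Now $m\ge4$. By Theorem 1 for the sphere, some set $Q$ of four indices gives a non-spherical subarrangement. Hence there are triangles $x_1,x_2$ with indices in $Q$ and $B(x_1,x_2)=1$. Let $W$ be their span, so that $H=W\oplus W^\perp$.

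**Step 1: every triangle $t$ with at least two indices in $Q$ lies in $W$.**

Otherwise its projection to $W^\perp$ is nonzero, and extends to a symplectic basis of $W^\perp$. This gives
$$\Delta_m(x_1,x_2,t,y_4,\dots,y_m)\ne0$$
for suitable $y_j$. The first three arguments involve at most five curves. By Lemma 8, $\Delta_m$ is nonzero on at most $5+2(m-3)<n$ curves, a contradiction.

**Step 2: $\dim H=m$.**

Let $q$ be the index in $Q$ that does not occur in $x_1$. Let $V$ be the image of $Z_{[n]\setminus\{q\}}$ in $H$, and fix $r\in Q\setminus\{q\}$. A triangle containing $r$ lies in $V$ if it avoids $q$. Otherwise it lies in $W$, by Step 1. Thus $H=V+W$.

Since $x_1\in V$, the subspace $V$ has codimension at most one. Therefore
$$\dim H-2\le\operatorname{rank}(B|_V)\le m-2,$$
which proves the step.

Note also that every basis of $H$ consisting of triangles involves all $n$ indices. Otherwise a proper subarrangement would have $\varepsilon=m$.

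**Step 3: pairing the curves.**

Call a pair $P\subset[n]$ *good* if there is a linear functional $\varphi_P$ on $H$ such that, for distinct $i,j,k$,
$$\varphi_P(t_{ijk})=1\iff P\subset\{i,j,k\}.$$

Suppose that a basis of triangles contains $t_{rab}$, and that $a$ and $b$ occur in none of its other triangles. We claim that $\{a,b\}$ is good. Let $\varphi$ be the coordinate functional of $t_{rab}$. It vanishes on every triangle avoiding $a$, since otherwise an exchange would give a basis avoiding $a$. The same holds for $b$. By (1), it follows that $\varphi(t_{cab})=1$ for every $c\notin\{a,b\}$. This proves the claim.

Extend $x_1,x_2$ to a basis using $m-2$ triangles containing a fixed $r\in Q$. These triangles must cover the $2m-4$ indices outside $Q$. So they partition those indices into pairs $P_3,\dots,P_m$, which are good by the claim.

Next choose $a\in P_3$ and $c\in P_4$. Let $y_3$ be the triangle on $P_3\cup\{c\}$, and for $i\ge4$ let $y_i$ be the triangle on $P_i\cup\{a\}$. These triangles avoid $Q$. They are independent, because $\varphi_{P_i}(y_j)=\delta_{ij}$. Extend them to a basis using two triangles containing $a$. The two new triangles must cover $Q$, so they split it into good pairs $P_1,P_2$.

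We have partitioned $[n]$ into good pairs $P_1,\dots,P_m$. A triangle contains at most one of them, so the functionals $\varphi_{P_i}$ are independent. By Step 2 they form a basis of $H^*$. In particular, all triangles containing a given $P_i$ represent the same nonzero class.

**Step 4: each pair $P_i=\{a,b\}$ bounds a digon face.**

Let $u\ne0$ be the common class of the triangles $t_{abc}$. The curves $\gamma_a,\gamma_b$ cut any other curve $\gamma_c$ into four arcs. Call such an arc *mixed* if it joins $\gamma_a$ to $\gamma_b$. Close up a mixed arc along the boundary of its quadrant. By Lemma 7(b), (1) and (3), the resulting cycle represents $u$.

Cutting $\Sigma$ along a separating curve splits $H$ as the direct sum of the homology groups of the two sides. So a nonzero class cannot be represented on both sides. Two different quadrants lie on opposite sides of $\gamma_a$ or of $\gamma_b$. Hence all mixed arcs, for all $c$, lie in a single quadrant $X$.

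If the crossings along $\gamma_c$ had cyclic order $a,b,a,b$, there would be a mixed arc in every quadrant. So the order is $a,a,b,b$, and $\gamma_c$ visits only $X$ and the two adjacent quadrants. The quadrant opposite to $X$ is therefore met by no other curve. It is a face of $\Sigma(\Gamma)$, and hence a disc bounded by two edges.

**Step 5: opening the digons.**

The $m$ digons are disjoint. Pull the two curves of each pair apart across their digon. This gives a connected system $\Gamma^\circ$ on $\Sigma$ in which exactly the pairs $P_i$ are disjoint. The arrangement $\Gamma$ is recovered by pushing fingers along $m$ disjoint arcs, which we regard as the cores of bands attached to $R(\Gamma^\circ)$.

A closed walk in $\Gamma^\circ$ is homotopic to a closed walk in $\Gamma$ that never switches directly between the two curves of a pair. Lemma 7(b), applied with $r\notin P_i$, shows that $\varphi_{P_i}$ vanishes on it. This holds for every $i$, so all cycles of $\Gamma^\circ$ are null-homologous. In particular $\varepsilon(\Gamma^\circ)=0$, and $\Gamma^\circ$ embeds in the sphere.

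The boundary circles of $R(\Gamma^\circ)$ are also null-homologous in $\Sigma$. Suppose that a band joined two different boundary circles. Its core, closed up inside $R(\Gamma^\circ)$, would cross one of these circles exactly once, which is impossible. So each band has both ends on one circle.

Thus $\Gamma$ is a finger arrangement. Its bands are untwisted because $\Sigma$ is orientable. Its matrix has rank $\dim H=m$ by Lemma 11. This completes the proof of Theorem 3. ∎

**Proof of Corollary 4.** By (3) and Lemma 7(b), the image of the cycle space of any three curves in the homology of the surface is spanned by one triangle. So every triple has $\varepsilon\le1$. Being orientable, it is spherical. By Theorem 1, a non-spherical arrangement therefore contains a minimal obstruction of size exactly four. By Theorem 3 this is one of $O_1,\dots,O_4$. Conversely, none of these four is spherical. ∎

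## References

[1] É. Colin de Verdière, C. Medina, E. Roldán-Pensado and G. Salazar, *Embeddability of arrangements of pseudocircles and graphs on surfaces*, Discrete Comput. Geom. 64 (2020); arXiv:1704.07688.

[2] S. Felsner and M. Scheucher, *Arrangements of pseudocircles: on circularizability*, Discrete Comput. Geom. 64 (2020); arXiv:1712.02149.

[3] B. van Geemen and A. Marrani, *Lagrangian Grassmannians and spinor varieties in characteristic two*, arXiv:1903.01228.

[4] B. Mohar, *An obstruction to embedding graphs in surfaces*, Discrete Math. 78 (1989), 135–142.

[5] R. Ortner, *Embeddability of arrangements of pseudocircles into the sphere*, European J. Combin. 29 (2008); arXiv:math/0508320.
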